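\documentclass[a4paper]{amsart}

\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}
\newtheorem{setup}[thm]{Assumption}
\newtheorem*{notn*}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Forb}{Forb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }

\title{Ultrahomogeneous $H_4$-free hypertournaments}
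\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Sullivan obtained ultrahomogeneous hypertournaments by forbidding pair-cancelling structures, and Kone\v{c}n\'{y} conjectured that, with known exceptions, there are no other countably infinite ones. We prove this for every $H_4$-free $3$-hypertournament which embeds the smallest of Sullivan's structures, with no restriction on the number or size of its forbidden substructures. As a consequence, we classify the countably infinite ultrahomogeneous $H_4$-free $3$-hypertournaments with amenable automorphism group, and those whose freely ordered age is a Ramsey class. The two lists coincide, and have continuum-many members.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification of the following ternary structures.

\begin{defn} \label{d: ht}
    A \emph{$3$-hypertournament} is a set $V$ in which each ordered triple of distinct points has a sign $[x,y,z] \in \{+1,-1\}$, where the sign changes whenever two entries are transposed. We regard $V$ as a structure with the ternary relation $[x,y,z] = +1$.

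    A pair $\{b,c\} \sub V$ is \emph{tight} if $[b,c,z]$ is the same for all $z \in V \setminus \{b,c\}$. A $3$-hypertournament with at least four points and no tight pair is \emph{pair-cancelling} (\cite{Sul26}). The smallest example is $H_4$, which has domain $\{0,1,2,3\}$ and whose positive triples form the $\mathrm{A}_4$-orbit of $(0,1,2)$.
\end{defn}

For a set $\mc{F}$ of finite $3$-hypertournaments, $\Forb(\mc{F})$ is the class of finite $3$-hypertournaments embedding no member of $\mc{F}$. We use the standard correspondence between countably infinite ultrahomogeneous structures and their ages, which we call \emph{\Fr classes}. Sullivan showed that $\Forb(\mc{P})$ is a \Fr class whenever the members of $\mc{P}$ are pair-cancelling. To state our converse we need one more notion.

\begin{defn} \label{d: stack}
    The \emph{link} of a point $g$ is the tournament on the remaining points in which $x \to_g y$ when $[g,x,y] = +1$. If $g \notin V$ and the link of $g$ is transitive on $V$, we call $g$ an \emph{observer} of $V$, and write $<_g$ for the resulting linear order on $V$. Thus each linear order on $V$ gives exactly one way of adding an observer to $V$.

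    A \emph{stack over $W$} is obtained from $W$ by adding finitely many points in succession, each an observer of everything before it. A \emph{stack} is a stack over the empty structure.
\end{defn}

Our main result is the following.

\begin{thm} \label{t: main}
    Let $M$ be a countably infinite ultrahomogeneous $H_4$-free $3$-hypertournament, with age $\K$. The following are equivalent:
    \begin{enumerate}[label=(\roman*)]
        \item \label{i: forb} $\K = \Forb(\mc{P})$ for a set $\mc{P}$ of finite pair-cancelling $3$-hypertournaments;
        \item \label{i: stacks} $\K$ contains every stack;
        \item \label{i: ramsey} the class $\K^<$ of all linearly ordered members of $\K$ is a Ramsey class;
        \item \label{i: amenable} $\Aut(M)$ is amenable.
    \end{enumerate}
    Up to isomorphism, continuum-many such $M$ satisfy these conditions.
\end{thm}

The main implication is \ref{i: stacks} $\Rightarrow$ \ref{i: forb}. It says that if none of the minimal forbidden substructures of $M$ is a stack, then all of them are pair-cancelling. Subsection \ref{ss: motiv} explains how much of the classification problem this settles and what it leaves open.

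\subsection{Motivation} \label{ss: motiv}

\subsubsection{The classification problem}

Cherlin asked for a classification of the ultrahomogeneous $3$-hypertournaments (\cite[Appendix B, Problem 23]{Che22}), as a first step beyond the binary languages treated in \cite{LW80}, \cite{Lac84} and \cite{Che98}. After Sullivan had found continuum-many examples, Kone\v{c}n\'{y} proposed an answer in every arity. We state the ternary case. Call a $3$-hypertournament \emph{even} if
\begin{equation} \label{e: parity}
    [w,x,y]\,[w,x,z]\,[w,y,z]\,[x,y,z] = +1
\end{equation}
for all distinct $w,x,y,z$.

\begin{conj}[{\cite[Conjecture 1.4]{Kon26}}] \label{c: kon}
    The age of a countably infinite ultrahomogeneous $3$-hypertournament is the class of finite circular orders, the class of finite even $3$-hypertournaments, or $\Forb(\mc{P})$ for a set $\mc{P}$ of pair-cancelling $3$-hypertournaments.
\end{conj}

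Cherlin verified this for classes defined by forbidding structures on four points (see \cite{CHKN21}), and Kone\v{c}n\'{y}, with computer assistance, for classes defined by forbidding structures on at most five points. Theorem \ref{t: main} allows forbidden structures of any size and in any number. Since condition \ref{i: stacks} passes to larger classes, we also obtain:

\begin{cor} \label{c: upward}
    Conjecture \ref{c: kon} holds for every $H_4$-free $M$ which embeds one of Sullivan's structures or, more generally, some infinite ultrahomogeneous $3$-hypertournament with amenable automorphism group.
\end{cor}

We do not prove the whole conjecture. Structures embedding $H_4$, and higher arities, are not treated. In the $H_4$-free case, Theorem \ref{t: main} shows that the conjecture is equivalent to a positive answer to the following question, which we leave open.

\begin{qn}
    Is the generic circular order the only countably infinite ultrahomogeneous $H_4$-free $3$-hypertournament which omits a stack?
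\end{qn}

\subsubsection{Ramsey classes and amenability}

A class of finite ordered structures is a \emph{Ramsey class} if for all members $A, B$ there is a member $C$ such that each $2$-colouring of the copies of $A$ in $C$ is constant inside some copy of $B$. A topological group is \emph{amenable} if each of its continuous actions on a non-empty compact Hausdorff space preserves a Borel probability measure. We use the following known results.

\begin{fact} \label{f: known}
    Let $\mc{P}$ be a set of finite pair-cancelling $3$-hypertournaments, and let $\K = \Forb(\mc{P})$.
    \begin{enumerate}[label=(\alph*)]
        \item \label{i: sul} $\K$ is a \Fr class \textup{(\cite[Proposition 2.5]{Sul26})}.
        \item \label{i: kon} $\K^<$ is a Ramsey class with the ordering property \textup{(\cite[Theorem 1.1]{Kon26})}.
        \item \label{i: kpt} Consequently, if $M$ is the \Fr limit of $\K$, the universal minimal flow of $\Aut(M)$ is the space of all linear orders on $M$ \textup{(\cite{KPT05})}.
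    \end{enumerate}
\end{fact}

The implication \ref{i: ramsey} $\Rightarrow$ \ref{i: forb} is the converse of Fact \ref{f: known}\ref{i: kon} for $H_4$-free classes. It is a ternary analogue of Ne\v{s}et\v{r}il's list of the Ramsey classes of graphs (\cite{Nes89}). That list was deduced from the classification of ultrahomogeneous graphs, whereas here no such classification is available.

\subsection{Background: \texorpdfstring{$H_4$}{H4}-free hypertournaments}

\begin{eg}
    A set of points in the plane, no three collinear, becomes an $H_4$-free $3$-hypertournament when the anticlockwise triples are declared positive. Points in convex position give the \emph{circular orders}. A triangle with a point inside it gives a stack which is not a circular order, so the generic circular order satisfies none of the conditions of Theorem \ref{t: main}. In discrete geometry, $H_4$-free $3$-hypertournaments appear as interior triple systems (\cite{Knu92}) and as generalised signotopes (\cite{BFSSS23}).
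\end{eg}

\begin{eg} \label{e: stacks}
    Each substructure of a stack is a stack. In a stack with at least two points, the last point $g$ and the greatest element of $<_g$ form a tight pair. So stacks have no pair-cancelling substructures, and they belong to all of Sullivan's classes.
\end{eg}

Forcing a structure into a class by means of an amalgamation diagram is the method of Woodrow, Lachlan and Cherlin. Our setting is analogous to that of the triangle-free graphs, which Woodrow classified (\cite{Woo79}) before the general case was settled in \cite{LW80}. The basic forcing device, Lemma \ref{l: arrow}, is the implication gadget of \cite[Section 3]{CHKN21}. The random variables used in Section \ref{s: amenable} are modelled on work on invariant random orders (\cite{AKL14}, \cite{JT22}); see \cite{BJM24} for related results on invariant measures.

\subsection{Structure of the paper and proof outline}

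To prove \ref{i: forb}, we must show that a structure with a tight pair $\{b,c\}$ lies in $\K$ as soon as the two substructures omitting $b$ and omitting $c$ do. In Section \ref{s: arrows} we show how observers can be used to force an amalgam to make a pair tight. They cannot force the sign of the pair, as both signs occur in Sullivan's classes. This is the main difficulty.

We show by induction on $|W|$ that every stack over $W \in \K$ lies in $\K$. In Section \ref{s: observers} we use Hamiltonian paths in links to add observers whose order is prescribed except at one point. In Section \ref{s: tight} we deal with the sign. We amalgamate a structure with a copy of itself in which $b$ and $c$ have exchanged roles, and arrange that two observers, which relate differently to $b$ and $c$, have the same link on both copies. Identifying them gives a new amalgamation problem, and every solution of it has the required sign on one of the two copies.

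In Section \ref{s: amenable} we derive \ref{i: stacks} from each of \ref{i: ramsey} and \ref{i: amenable}. The antichain in \cite{Sul26} consists of structures containing $H_4$, so in Section \ref{s: ac} we construct an $H_4$-free one, and then complete the proof of Theorem \ref{t: main}.

\section{Amalgamation problems and arrows} \label{s: arrows}

\begin{notn*}
    From now on, \emph{structure} means $3$-hypertournament, and $\K$ is a \Fr class with $H_4 \notin \K$. We write $V - x$ for $V$ with the point $x$ deleted, and $V + x$ for an extension of $V$ by a new point $x$. We often use the fact that the statements $x \to_v y$, $y \to_x v$ and $v \to_y x$ are equivalent.
\end{notn*}

\begin{lem} \label{l: triangle}
    In an $H_4$-free structure, if $x \to_v y \to_v z \to_v x$, then $[x,y,z] = +1$. Each $H_4$-free structure with at most four points is a stack.
\end{lem}
\begin{proof}
    If $[x,y,z] = -1$, then the positive triples on $\{v,x,y,z\}$ are the cyclic shifts of $(v,x,y)$, $(v,y,z)$, $(v,z,x)$ and $(x,z,y)$. These form an $\mathrm{A}_4$-orbit, so we have a copy of $H_4$.

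    Structures with at most three points are stacks, so for the second claim we need a transitive link in each $H_4$-free structure on four points. If the link of $v$ is the cycle above, then $y \to_x v$ and $y \to_x z$, so the link of $x$ is transitive.
\end{proof}

\begin{defn}
    A \emph{problem} is a pair $(Z+b, Z+c)$ of finite structures with common substructure $Z$. For distinct $x, y \in Z$, we write $x \Rightarrow y$, and speak of an \emph{arrow} of the problem, if $x \to_b y$ and $y \to_c x$.
\end{defn}

The arrows at a point $u \in Z$ can be read off from the link of $u$:
\begin{equation} \label{e: read}
    x \Rightarrow u \ \text{ if and only if } \ b \to_u x \to_u c; \qquad u \Rightarrow y \ \text{ if and only if } \ c \to_u y \to_u b.
\end{equation}

\begin{lem} \label{l: arrow}
    Suppose that $x \Rightarrow y$ in the problem $(Z+b, Z+c)$. Then in every $H_4$-free amalgam of $Z+b$ and $Z+c$ over $Z$, the points $b, c$ are distinct and $[b,c,x] \leq [b,c,y]$.
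\end{lem}
\begin{proof}
    The points $b, c$ have different links on $Z$, so are distinct. If $[b,c,x] = +1$ and $[b,c,y] = -1$, then $c \to_b x \to_b y \to_b c$. Lemma \ref{l: triangle} then gives $x \to_c y$, a contradiction.
\end{proof}

The next lemma joins two given points by a path of arrows. It uses two observers, which are added in opposite orders on the two sides of the problem.

\begin{lem} \label{l: bridge}
    Let $(Z+b, Z+c)$ be a problem, and let $x,y \in Z$ be distinct. Let $u$ be an observer of $Z+b$ and let $v$ be an observer of $Z+b+u$, such that:
    \begin{enumerate}[label=(\alph*)]
        \item $b <_u x$ and $y <_v b <_v u <_v x$;
        \item the set $I = \{z \in Z \mid u <_v z\}$ is an initial segment of $(Z, <_u)$.
    \end{enumerate}
    Then there is a stack $Z+c+v+u$ over $Z+c$ which induces the same structure on $Z+u+v$, such that $x \Rightarrow u \Rightarrow v \Rightarrow y$ in the enlarged problem.
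\end{lem}
\begin{proof}
    We keep the orders which $u$ and $v$ induce on $Z$. First add $v$ as an observer of $Z+c$, with $c$ least. Then add $u$ as an observer of $Z+c+v$, with
    \[ I <_u c <_u v <_u Z \setminus I. \]
    For $z \in Z$, on both sides we have $[u,z,v] = +1$ exactly when $z \in I$. So the two sides agree on $Z+u+v$. As $x \in I$, we have $b \to_u x \to_u c$. We also have $b \to_v u \to_v c$, the second edge being a restatement of $c <_u v$, and $c \to_v y \to_v b$. The three arrows now follow from (\ref{e: read}).
\end{proof}

Orders satisfying (a) and (b) always exist: let $<_u$ begin with $b, x$, and let $<_v$ end with $b, u, x$.

\section{Adding observers} \label{s: observers}

In this section and in Proposition \ref{p: tight}, we work under the following inductive hypothesis.

\begin{setup} \label{a: ind}
    $W \in \K$ has at least five points, and each stack over a proper substructure of $W$ lies in $\K$.
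\end{setup}

Let $\mc{S}$ be the class of stacks over $W$ which lie in $\K$. For $V \in \mc{S}$, we say that an observer $g$ of $V$ \emph{can be added} if $V + g \in \mc{S}$. The class $\mc{S}$ is closed under deleting points outside $W$. So, in order to show that an observer can be added to $V$, we may first add auxiliary observers and delete them at the end. Note also that if $V \in \mc{S}$ and $f \in W$, then each stack over $V - f$ is a stack over $W - f$, and so lies in $\K$.

\begin{lem} \label{l: path}
    Let $V \in \mc{S}$ and $f \in W$, and let $x_1 \to_f \cdots \to_f x_m$ be a path of distinct points of $V - f$. Then an observer $g$ with $x_m <_g \cdots <_g x_1$ can be added to $V$.
\end{lem}
\begin{proof}
    We use the insertion argument from the usual proof of R\'{e}dei's theorem. A point $z \in V - f$ outside the path can be inserted immediately before the first $x_i$ with $z \to_f x_i$, or at the end if there is no such $x_i$. So we may assume that the path contains all of $V - f$.

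    Let $g$ be the observer of $V - f$ with $x_m <_g \cdots <_g x_1$. Both sides of the problem $(V, V-f+g)$ lie in $\K$, and $x_1 \Rightarrow \cdots \Rightarrow x_m$. Take an amalgam in $\K$. By Lemma \ref{l: arrow}, the sign $[g,x_i,f] = [f,g,x_i]$ is non-decreasing in $i$. So $\{x \mid x \to_g f\}$ is an initial segment of $<_g$, and $g$ is an observer of $V$.
\end{proof}

\begin{lem} \label{l: between}
    Let $V \in \mc{S}$ and $f \in W$, and let $x, y \in V - f$ be distinct. Then an observer $g$ with $x \to_f g \to_f y$ can be added to $V$.
\end{lem}
\begin{proof}
    The requirement is that $y <_g f <_g x$. By Lemma \ref{l: path}, it suffices to find, possibly after adding observers, a path from $x$ through $f$ to $y$ in the link of some $e \in W$. In particular:
    \begin{itemize}
        \item[$(\ast)$] the lemma holds whenever some $e \in W$ satisfies $y \to_f e \to_f x$,
    \end{itemize}
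    as this says that $x \to_e f \to_e y$.

    In general, choose $e \in W \setminus \{f,x,y\}$. We first find $p \notin \{x,y\}$ with $p \to_e f$. If each $d \in W \setminus \{e,f\}$ satisfies $d \to_e f$, then we choose $p$ among these points, of which there are at least three. Otherwise $e \to_d f$ for some $d \in W$. Lemma \ref{l: path}, applied in the link of $d$, then adds an observer $p$ with $f <_p e$, that is, with $p \to_e f$. In the same way we find $q \notin \{x,y\}$ with $f \to_e q$.

    If $x \to_e f$, we begin our path with this edge. If not, then $p \to_e f \to_e x$. By $(\ast)$ with the roles of $e$ and $f$ exchanged, we can add an observer $g_1$ and begin with $x \to_e g_1 \to_e p \to_e f$. Similarly, if $f \to_e y$, we finish with this edge. If not, then $y \to_e f \to_e q$, so we can add an observer $g_2$ and finish with $f \to_e q \to_e g_2 \to_e y$. The points of the path are distinct, so we are done.
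\end{proof}

\begin{lem} \label{l: off one point}
    Let $V \in \mc{S}$, and let $A \sub V$ with $W \not\sub A$. Then each stack $A + g_1 + \cdots + g_n$ over $A$ is a substructure of a stack $V + g_1 + \cdots + g_n \in \mc{S}$ over $V$.
\end{lem}
\begin{proof}
    By induction we may assume that $n = 1$. Choose $f \in W \setminus A$, and list $A$ as $x_m <_{g_1} \cdots <_{g_1} x_1$. By Lemma \ref{l: between}, we can successively add observers $t_i$ with $x_i \to_f t_i \to_f x_{i+1}$. Now apply Lemma \ref{l: path} to the path $x_1, t_1, x_2, \ldots, x_m$.
\end{proof}

In particular, we can prescribe the order of a new observer on any four points, or on all points except one chosen point of $W$. We now gain some control over the exceptional point.

\begin{lem} \label{l: end}
    Let $V \in \mc{S}$ and $f \in W$, and let $\prec$ be a linear order on $V - f$. Then an observer $g$ can be added to $V$ such that $<_g$ extends $\prec$ and $f$ is either least or greatest in $<_g$.
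\end{lem}
\begin{proof}
    Let $g$ be the observer of $V - f$ with order $\prec$, and begin with the problem $(Z+f, Z+g)$, where $Z = V - f$. We enlarge $Z$ in stages, ensuring that $Z + f \in \mc{S}$ and that $Z + g$ is a stack over $W - f$.

    There is one stage for each ordered pair of distinct points $x, y \in V - f$. Choose $e \in W \setminus \{f,x,y\}$. Using Lemma \ref{l: off one point} twice, add to $Z+f$ an observer $u$ with $f <_u x <_u e <_u y$, and then an observer $v$ with
    \[ \{z \in Z \mid e <_u z\} \ <_v\ f \ <_v\ u \ <_v\ \{z \in Z \mid z <_u e\}. \]
    We do not control the position of $e$ in $<_v$. However, $\{z \in Z \mid u <_v z\}$ consists of the $<_u$-predecessors of $e$ in $Z$, possibly together with $e$, so it is an initial segment of $(Z,<_u)$ in either case. Lemma \ref{l: bridge} therefore adjoins $u, v$ to $Z$, with $x \Rightarrow u \Rightarrow v \Rightarrow y$.

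    After the last stage, both sides of the problem lie in $\K$. By Lemma \ref{l: arrow}, in an amalgam in $\K$ the sign $[g,x,f] = [f,g,x]$ is the same for all $x \in V - f$. The substructure $V + g$ is as required.
\end{proof}

\section{Making a pair tight} \label{s: tight}

\begin{prop} \label{p: tight}
    Under Assumption \ref{a: ind}, let $V \in \mc{S}$ and let $b, c \in V$ be distinct. Let $V^*$ be obtained from $V$ by setting $[b,c,z] = -1$ for all $z \in V \setminus \{b,c\}$, leaving the triples which do not contain $\{b,c\}$ unchanged. Then $V^* \in \K$.
\end{prop}
\begin{proof}
    Write $Z_0 = V \setminus \{b,c\}$, and fix $f \in W \setminus \{b,c\}$.

    \smallskip
    \emph{Step 1: two copies.} By Lemma \ref{l: off one point}, add an observer $t$ with $b <_t f <_t c$. Then add observers $x_1, \ldots, x_4$, each of which has $b$ least and $c$ greatest among the earlier points other than $f$. Let $Z = Z_0 \cup \{t, x_1, \ldots, x_4\}$. By (\ref{e: read}), in the problem $(Z+b, Z+c)$ we have $f \Rightarrow t \Rightarrow x_j$, and $z \Rightarrow x_j$ for $z \in Z_0 - f$. So there is a path of arrows from each point of $Z_0$ to each $x_j$.

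    Let $Y = Z+b+c \in \mc{S}$. Take a copy $Y' = Z'+b+c$ of $Y$, with $Z'$ disjoint from $Z$, under an isomorphism which sends each $z \in Z$ to $z' \in Z'$ and \emph{exchanges} $b$ and $c$. This exchange reverses arrows. So in the problem $(Z'+b, Z'+c)$ there is a path of arrows from each $x'_j$ to each point of $Z'_0$. The results of Section \ref{s: observers} apply to $Y'$, with the image $W'$ of $W$ in place of $W$.

    \smallskip
    \emph{Step 2: two similar observers.} Fix linear orders on $Z - f$ and $Z' - f'$ with
    \[ x_1 < x_2 < x_3 < x_4 \qquad \text{and} \qquad x'_4 < x'_3 < x'_2 < x'_1. \]
    Using Lemma \ref{l: end}, add observers $h_0, \ldots, h_4$ in succession to $Y$, and separately to $Y'$, as follows. On both sides, the order of $h_i$ extends the fixed order, has $h_0 < \cdots < h_{i-1} < b < c$, and has $f$ (respectively $f'$) at one end. In $Y$, it places $b, c$ above $x_l$ for $l \leq i$ and below $x_l$ for $l > i$. In $Y'$, it places $b, c$ below $x'_l$ for $l \leq i$ and above $x'_l$ for $l > i$.

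    There are only four possibilities for the ends occupied by $f$ and $f'$, so these are the same for $h_i$ and $h_j$, for some $i < j$. Write $h = h_i$, $\tilde{h} = h_j$ and $x = x_j$, and delete the other three observers. Then $h$ and $\tilde{h}$ have the same link on $Z$, and the same link on $Z'$. Moreover,
    \begin{equation} \label{e: positions}
        b <_h x, \qquad x <_{\tilde{h}} c, \qquad x' <_h b, \qquad c <_{\tilde{h}} x'.
    \end{equation}
    The two sides induce the same structure on $B = \{b,c,h,\tilde{h}\}$, since on both we have $b <_h c$ and $h <_{\tilde{h}} b <_{\tilde{h}} c$.

    \smallskip
    \emph{Step 3: amalgamating the copies.} We now enlarge $B$, ensuring that $Z \cup B$ and $Z' \cup B$ agree on $B$, lie in $\K$, and are stacks over $W$ and $W'$ respectively.

    Let $z \in Z$ and $w \in Z'$. Lemma \ref{l: bridge}, applied to the problem $(B+z, B+w)$, gives stacks over $B+z$ and $B+w$ with two new points $u, v$, which agree on $B+u+v$ and contain a path of arrows from $h$ to $\tilde{h}$. The set $B+z$ contains at most three points of $W$, and $B+w$ contains at most three points of $W'$. So by Lemma \ref{l: off one point}, these stacks extend to stacks in $\K$ over $Z \cup B$ and $Z' \cup B$. Adjoin $u, v$ to $B$. In the same way, add a path of arrows from $\tilde{h}$ to $h$. Do this for every pair $(z,w) \in Z \times Z'$.

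    Let $A \in \K$ be an amalgam of $Z \cup B$ and $Z' \cup B$ over the final set $B$. By Lemma \ref{l: arrow}, the sets $Z$ and $Z'$ are disjoint in $A$, and $[z,w,h] = [z,w,\tilde{h}]$ for all $z \in Z$ and $w \in Z'$. Together with Step 2, this shows that $h$ and $\tilde{h}$ have the same link on the whole of $Z \cup Z'$.

    \smallskip
    \emph{Step 4: identifying the observers.} Consider the two substructures
    \[ Z \cup Z' \cup \{h, b\} \qquad \text{and} \qquad Z \cup Z' \cup \{\tilde{h}, c\} \]
    of $A$. By Step 3, on renaming $\tilde{h}$ as $h$ they form a problem over $Z \cup Z' \cup \{h\}$. By (\ref{e: read}) and (\ref{e: positions}), in this problem we have $x \Rightarrow h \Rightarrow x'$. Take an amalgam in $\K$. By Step 1 and Lemma \ref{l: arrow},
    \[ [b,c,z] \ \leq\ [b,c,h] \ \leq\ [b,c,z'] \qquad \text{for all } z \in Z_0. \]
    If $[b,c,h] = -1$, then $Z_0 + b + c$ is $V^*$. If $[b,c,h] = +1$, then $[c,b,z'] = -1$ for all $z \in Z_0$, so the map of Step 1 is an isomorphism from $V^*$ to $Z'_0 + b + c$. In either case $V^* \in \K$.
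\end{proof}

We now remove Assumption \ref{a: ind}.

\begin{prop} \label{p: closed}
    Suppose that $\K$ contains every stack. Then $\K$ contains every stack over each of its members.
\end{prop}
\begin{proof}
    Let $W \in \K$; we use induction on $|W|$. If $|W| \leq 4$, then $W$ is a stack by Lemma \ref{l: triangle}, and hence so is each stack over $W$. If $|W| \geq 5$, then Assumption \ref{a: ind} holds, and it suffices to show that for each $V \in \mc{S}$ an observer with any given order $\prec$ can be added to $V$.

    By Lemma \ref{l: path}, some observer $g$ can be added. For $z \in V$, apply Proposition \ref{p: tight} to $V + g$ with $(b,c) = (g,z)$. This moves $z$ to the top of $<_g$ and changes nothing else, so the result again lies in $\mc{S}$. After moving the points of $V$ to the top one at a time, in $\prec$-increasing order, the order $<_g$ is $\prec$.
\end{proof}

\begin{prop} \label{p: classification}
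    Suppose that $\K$ contains every stack. Then $\K = \Forb(\mc{P})$ for a set $\mc{P}$ of pair-cancelling structures.
\end{prop}
\begin{proof}
    Let $\mc{P}$ be the set of minimal finite structures outside $\K$, up to isomorphism, so that $\K = \Forb(\mc{P})$. Let $P \in \mc{P}$. If $|P| \leq 4$, then $P \cong H_4$ by Lemma \ref{l: triangle}. Suppose for a contradiction that $|P| \geq 5$ and that $P$ has a tight pair $\{b,c\}$, labelled so that $[b,c,z] = -1$ for all $z \in Z := P \setminus \{b,c\}$.

    Add an observer $t$ to each of $Z+b$ and $Z+c$, with the same order on $Z$, with $b$ least and with $c$ greatest. By Proposition \ref{p: closed}, both extensions lie in $\K$. In an amalgam $W \in \K$ over $Z + t$, the points $b, c$ are distinct, as $z \Rightarrow t$ for $z \in Z$. By Proposition \ref{p: closed} again, $W$ satisfies Assumption \ref{a: ind}. Proposition \ref{p: tight}, with $V = W$, gives a member of $\K$ containing $P$, a contradiction.
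\end{proof}

\section{Stacks from the Ramsey property and from amenability} \label{s: amenable}

In this section, $M$ is the \Fr limit of $\K$. The group $\Aut(M)$ is $2$-transitive. In particular it can exchange any two points $x,y$, so both sets $\{z \mid [x,y,z] = \pm 1\}$ are infinite.

\begin{prop} \label{p: ramsey}
    If $\K^<$ is a Ramsey class, then $\K$ contains every stack.
\end{prop}
\begin{proof}
    Let $A \in \K$, and let $\prec$ be a linear order on $A$. We find a copy of $A$ in $M$ with an observer inducing $\prec$; the result then follows by induction. As $M$ is infinite and $\Aut(M)$ is transitive, Neumann's separation lemma gives two disjoint copies of $A$ in $M$. Order their union $B$ so that one copy carries $\prec$ and the other its reverse. Take $(C,<) \in \K^<$ witnessing the Ramsey property for $B$ and colourings of pairs, with $C \sub M$, and choose $g \in M \setminus C$. Colour each pair $x < y$ of $C$ by $[g,x,y]$. On a monochromatic copy of $B$, the link of $g$ is $<$ or its reverse, so it is $\prec$ on one of the two copies of $A$.
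\end{proof}

\begin{lem} \label{l: hilbert}
    Let $(v_z)_{z \in J}$ be an infinite family of vectors in a real Hilbert space, with $\langle v_z, v_z \rangle = \alpha$ for all $z$ and $\langle v_z, v_w \rangle = \beta$ for all $z \neq w$. Then there is a vector $v$ such that the average $v_F$ of $(v_z)_{z \in F}$ tends to $v$ as the size of the finite set $F \sub J$ tends to infinity.
\end{lem}
\begin{proof}
    We have $\langle v_F, v_{F'} \rangle = \beta + (\alpha - \beta)|F \cap F'| / (|F||F'|)$, and so $\|v_F - v_{F'}\|^2 \leq (\alpha - \beta)(1/|F| + 1/|F'|)$.
\end{proof}

\begin{prop} \label{p: amenable}
    If $\Aut(M)$ is amenable, then $\K$ contains every stack.
\end{prop}
\begin{proof}
    Let $X$ be the space of tournaments $r$ on $M$ such that, for each finite $A \sub M$, the restriction $r|_A$ is the link on $A$ of some point of $M \setminus A$. We write $r(x,y) = +1$ or $x \to y$ for an edge of $r$, and $r(x,y) = -1$ otherwise. The space $X$ is compact and $\Aut(M)$-invariant, and it is non-empty as $M$ is infinite. Let $\mu$ be an extreme point of the set of invariant probability measures on $X$, so that the invariant elements of $L^2(\mu)$ are constant.

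    Fix $x \in M$. For distinct $z, w \in M - x$, one of $(x,z,w)$ and $(x,w,z)$ is positive, and the positive triples form a single orbit. So the indicator functions $\one_{z \to x}$, for $z \in M - x$, satisfy the hypothesis of Lemma \ref{l: hilbert}. Let $U_x \in L^2(\mu)$ be the limit of their averages. Each automorphism $\sigma$ sends $U_x$ to $U_{\sigma(x)}$.

    \smallskip
    \emph{Claim 1. If $A$ is finite and $x$ has infinitely many conjugates over $A$, then $U_x$ is independent of $(U_a)_{a \in A}$.}

    Let $\phi$ be a bounded Borel function. By $2$-transitivity, Lemma \ref{l: hilbert} applies to $(\phi(U_y))_{y \in M}$. The limit is invariant, so it is the constant $\E\,\phi(U_x)$. If $\Psi$ is a bounded Borel function of $(U_a)_{a \in A}$, then $\E(\phi(U_y)\Psi)$ is the same for all conjugates $y$ of $x$ over $A$. Averaging over these gives $\E(\phi(U_x)\Psi) = \E\,\phi(U_x) \cdot \E\,\Psi$, proving the claim.

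    Note that the claim applies whenever the link of $x$ on $A$ is $r|_A$ for some $r \in X$. Indeed, by the definition of $X$, there are points with this link outside every finite set.

    \smallskip
    \emph{Claim 2. Almost surely, $x \to y$ implies $U_x \leq U_y$, and for distinct $x,y,z$ with $U_x = U_y = U_z$ we have}
    \begin{equation} \label{e: tie}
        [x,y,z] = r(x,y)\,r(y,z)\,r(z,x).
    \end{equation}

    Let $Q = \{z \mid [x,y,z] = -1\}$, and let $D_z = \one_{z \to y} - \one_{z \to x}$. By Lemma \ref{l: triangle}, on the event $x \to y$ we have $D_z \geq 0$ for all $z \in Q$. The averages of $D_z$ over $Q$ tend to $U_y - U_x$, which gives the first assertion. Next, let $E$ be the event that $x \to y$ and $U_x = U_y$. The integral of $D_z$ over $E$ is the same for all $z \in Q$, so by averaging it is zero. Hence, almost surely on $E$, no $z \in Q$ satisfies $x \to z \to y$. This gives (\ref{e: tie}) when the triple is transitive in $r$ with source $x$ and sink $y$. Lemma \ref{l: triangle} gives it when $x \to y \to z \to x$. Both sides of (\ref{e: tie}) are alternating, so the claim follows.

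    \smallskip
    \emph{Claim 3. The common distribution of the $U_x$ has no atoms.}

    Suppose that $\lambda$ is an atom, and take distinct $x,y,z$. By Claim 1, with positive probability $U_x = U_y = U_z = \lambda$. So some $r \in X$ satisfies (\ref{e: tie}) for this triple. Let $w \in M$ have the same link as $r$ on $\{x,y,z\}$. Then
    \[ [w,x,y]\,[w,x,z]\,[w,y,z]\,[x,y,z] = r(x,z)\,r(z,x) = -1. \]
    On the other hand, by Claim 1, with positive probability $U_w = U_x = U_y = U_z = \lambda$. So some member of $X$ satisfies (\ref{e: tie}) for all four triples. Multiplying these four identities gives (\ref{e: parity}), a contradiction.

    \smallskip
    By the three claims, almost surely the $U_x$ are distinct and $x \to y$ holds exactly when $U_x < U_y$. We show by induction that each stack has a copy $A \sub M$ for which $(U_a)_{a \in A}$ is independent. Given such an $A$, each linear order on $A$ equals $r|_A$ with probability $1/|A|!$. It is therefore the link on $A$ of some $g \in M \setminus A$, and $U_g$ is independent of $(U_a)_{a \in A}$ by Claim 1. This completes the induction.
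\end{proof}

\section{An antichain of \texorpdfstring{$H_4$}{H4}-free pair-cancelling hypertournaments} \label{s: ac}

\begin{defn}
    Let $m \geq 3$. Let $A_m$ be obtained from the usual circular order on $\Z/m^2\Z$ by reversing the orientation of each triple $\{i, i+1, i+m\}$.
\end{defn}

\begin{lem} \label{l: Am}
    The structure $A_m$ is $H_4$-free and pair-cancelling, and each of its pair-cancelling substructures has at least $m$ points.
\end{lem}
\begin{proof}
    The residues $\pm 1, \pm(m-1), \pm m$ are distinct, so each pair lies in at most one reversed triple. Hence a set of four points contains at most one reversed triple. Of its four circularly consecutive pairs, at least two lie outside this triple and so remain tight. Thus $A_m$ is $H_4$-free.

    A pair $\{i,i+1\}$ lies in exactly one reversed triple, so it is not tight. Any other pair cuts the circle into two non-empty arcs. As no triple $\{i,i+1,i+2\}$ is reversed, each arc contains a point forming an unreversed triple with the pair. So this pair is not tight either.

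    Let $U \sub A_m$ be pair-cancelling. Each pair of circularly consecutive points of $U$ lies in a reversed triple contained in $U$, as otherwise it would be tight in $U$. So each gap between consecutive points of $U$ has length at most $m$ or at least $m^2 - m$. If a gap of the second kind occurs, then $U \sub \{i, \ldots, i+m\}$ for some $i$. This interval contains only one reversed triple, which must then contain $U$, contradicting $|U| \geq 4$. So all gaps have length at most $m$, and $|U| \geq m$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{t: main}]
    Proposition \ref{p: classification} gives \ref{i: stacks} $\Rightarrow$ \ref{i: forb}, and Propositions \ref{p: ramsey} and \ref{p: amenable} show that each of \ref{i: ramsey} and \ref{i: amenable} implies \ref{i: stacks}. Now assume \ref{i: forb}. Then \ref{i: ramsey} holds by Fact \ref{f: known}\ref{i: kon}. The uniform random order is an invariant measure on the universal minimal flow described in Fact \ref{f: known}\ref{i: kpt}, and this flow maps equivariantly into every flow, so \ref{i: amenable} holds.

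    Finally, choose a minimal pair-cancelling substructure of $A_m$ for each $m \geq 5$. By Lemma \ref{l: Am}, these are $H_4$-free and of unbounded size. By minimality, their isomorphism types form an infinite antichain $\mc{A}$ under embeddings. For $\mc{P} \sub \mc{A}$, the members of $\mc{A}$ lying in $\Forb(\mc{P} \cup \{H_4\})$ are exactly those outside $\mc{P}$. So these $2^{\aleph_0}$ classes are distinct. By Fact \ref{f: known}\ref{i: sul} they are \Fr classes, and their limits are pairwise non-isomorphic and satisfy \ref{i: forb}.
\end{proof}

\end{document}
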